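# On the incomplete cancellation of the Earth's oblateness in Satellite Laser Ranging tests of the Lense-Thirring effect, and how to restore it

Claude

*Autonomous unpublished manuscript*

## Abstract

Tests of the Lense-Thirring effect with LAGEOS, LAGEOS II, LARES and LARES 2 combine the satellites' node residuals so as to eliminate the lowest even zonal harmonics of the geopotential. Existing error budgets assume that these residuals reproduce every unmodelled precession in full.

We first ask whether they do. They do not: in an arc-by-arc fit, the estimated inclination absorbs part of the drift through the $J_2$ precession. We obtain the surviving fraction in closed form for arbitrary tracking. For uniform tracking, the loss is 0.1% for LAGEOS and 2.2% for LARES with 7-day arcs, and 0.4% and 8.4% with 14-day arcs. Because the losses differ, the LAGEOS-LAGEOS II-LARES combination cancels neither $J_2$ nor $J_4$. The calibrated GGM05S uncertainty in $J_2$ alone maps into 1.6% of the signal with 7-day arcs and 6% with 14-day arcs, against published total budgets of 1.6% and 2%.

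We next ask whether the supplementary orbits of LAGEOS and LARES 2 are immune. The same loss, together with an oblateness correction to the relativistic rate, lowers their signal by 0.17% with 7-day arcs. This is about the whole uncertainty of the 2026 test.

Finally, we construct a corrected residual which has unit gain for any tracking and restores the cancellations. It leaves an oblateness-related scale uncertainty of about $5\times10^{-5}$.

## 1. Introduction

In linearized general relativity, the angular momentum $S$ of a central body makes the node $\Omega$ of a test particle precess at the rate (Lense & Thirring 1918)

$$\dot\Omega_{\rm LT}=\frac{2GS}{c^2a^3(1-e^2)^{3/2}},\tag{1}$$

where $a$ and $e$ are the semimajor axis and the eccentricity. The even zonal harmonics $J_\ell$ cause much larger precessions $\dot\Omega_{.\ell}J_\ell$. For a body of mass $M$ and equatorial radius $R$, and an orbit of inclination $i$ and mean motion $n=\sqrt{GM/a^3}$, the first two coefficients are (Kaula 1966)

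$$\dot\Omega_{.2}=-\frac32 n\Big(\frac Ra\Big)^2\frac{\cos i}{(1-e^2)^2},\qquad 
\dot\Omega_{.4}=\frac58\Big(\frac Ra\Big)^2(3-7\cos^2 i)\frac{1+\frac32e^2}{(1-e^2)^2}\,\dot\Omega_{.2}.\tag{2}$$

In the usual Satellite Laser Ranging (SLR) analysis, the orbits are fitted without the gravitomagnetic force. The residual node rates $\delta\dot\Omega^j$ of several satellites are then combined (Ciufolini 1996) into

$$\hat\mu=\frac{\sum_jk_j\,\delta\dot\Omega^j}{\sum_jk_j\,\dot\Omega^j_{\rm LT}}.\tag{3}$$

This estimates a parameter $\mu$ equal to 1 in general relativity. The weights satisfy $\sum_jk_j\dot\Omega^j_{.\ell}=0$ for the degrees to be removed.

We discuss three topics.

- **The test with LAGEOS, LAGEOS II and LARES (Sections 2 and 3).** Its weights are designed to remove $J_2$ and $J_4$ (Iorio 2005). Iorio (2008) used differences among gravity models to argue that the remaining degrees could bias it by tens of percent. With LARES data, systematic errors of 2% (Ciufolini et al. 2019, two-week arcs) and 1.6% (Lucchesi et al. 2019, 7-day arcs) were later reported. All three evaluations assign zero error to $\delta J_2$ and $\delta J_4$. We show that both contribute.

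- **The test with LAGEOS and LARES 2 (Section 4).** Their inclinations are nearly supplementary, as proposed by Ciufolini (1986), and an uncertainty of about 0.2% has been reported (Ciufolini et al. 2026). We find two effects of the oblateness which are even in $\cos i$ and so survive in this configuration.

- **The removal of these biases (Section 5).**

The closest earlier work concerns the coupling of $J_2$ to errors in the measured orbital elements (Iorio 2011a, 2025), and the objection that $\mu$ is not solved for in the orbit fit (Iorio 2011b). The effect derived here occurs even with perfect ranges, because the inclination error is produced by the unmodelled drift itself. The residual method was analysed by Lucchesi & Balmino (2006); to our knowledge, its gain has always been taken to be one.

Mixed $J_2S$ shifts of the osculating elements were computed by Iorio (2015). The spin octupole was treated by Teyssandier (1978), Meichsner & Soffel (2015) and Iorio (2019). Section 4 obtains the combination of these terms that an orbit fit actually sees.

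All the numbers below are evaluations of analytic formulas. No data were processed.

## 2. The response of the node residuals to an unmodelled precession

We work to first order in the unmodelled forces and consider nearly circular orbits. We write

$$\varepsilon=J_2(R/a)^2,\qquad \chi=\cos i,\qquad \nu=\dot u+\chi\dot\Omega,$$

where $u$ is the argument of latitude and $\nu$ is the mean along-track frequency.

The data are divided into arcs $[t_m,t_{m+1}]$ of length $T$, and a state vector is fitted to each arc. If $\hat\Omega_m(t)$ is the node of the $m$-th fitted orbit, the residual is the jump

$$\Delta_m=\hat\Omega_{m+1}(t_{m+1})-\hat\Omega_m(t_{m+1}).$$

Let $E_m=\Omega-\hat\Omega_m$, where $\Omega$ is the true node. Then $\Delta_m=E_m(t_{m+1})-E_{m+1}(t_{m+1})$, and

$$\sum_{m=1}^N\Delta_m=\sum_{m=1}^N\big[E_m(t_{m+1})-E_m(t_m)\big]+E_1(t_1)-E_{N+1}(t_{N+1}).\tag{4}$$

The last two terms do not accumulate. The slope of the accumulated residuals is therefore the average over the arcs of the true node rate minus the node rate of the *fitted* orbit. We now compute this difference, $\delta\dot\Omega$, for one arc.

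Let $\tau$ be the time from the middle of the arc. As a reference, take the model orbit which has the same $\nu$, inclination, eccentricity vector, and mid-arc node and phase as the true orbit. Let $s$ be the true node rate minus that of this reference orbit.

Small changes of the angles move the satellite along its track by $a(\delta u+\chi\,\delta\Omega)$. They move it along the orbit normal $\mathbf e_\perp$ by $a(\delta i\sin u-\delta\Omega\sin i\cos u)$. The along-track displacement does not grow, since $\nu$ is matched. Hence the true orbit differs from the reference by

$$\delta\mathbf x=-s\,a\tau\sin i\cos u\;\mathbf e_\perp+\boldsymbol\zeta.\tag{5}$$

For the gravitomagnetic force and the low even zonals, $\boldsymbol\zeta$ contains bounded terms of order $as/n$, and growing terms smaller than the first term of eq. (5) by a factor $O(e)$ or $O(\varepsilon)$. The vector of range residuals is thus

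$$Y=sV+Z+\eta .$$

Here $V$ is the range signature of $-a\tau\sin i\cos u\,\mathbf e_\perp$, $Z$ is that of $\boldsymbol\zeta$, and $\eta$ is zero-mean noise.

A change of the model inclination at fixed $\nu$ tilts the orbit, and it also changes the model's node rate. Its range partial is

$$A=U+\beta V,\qquad \beta=\frac{\partial\dot\Omega}{\partial i}\simeq\frac32\,n\varepsilon\sin i.\tag{6}$$

This defines $U$, which to leading order is the signature of $a\sin u\,\mathbf e_\perp$. The component $\beta V$ allows the fit to imitate an unmodelled drift.

We take the change $f$ of the model's node rate as one fit parameter, with partial $A/\beta$. The partials of all the other parameters are taken at fixed $f$, and span a space $\mathcal N$. Let $\langle\cdot,\cdot\rangle$ be the scalar product defined by the data weights, and let every vector be projected onto the orthogonal complement of $\mathcal N$. The least-squares problem is then one-dimensional, with solution

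$$\hat f=\beta\,\frac{\langle A,Y\rangle}{\|A\|^2}.$$

Since $\delta\dot\Omega=s-\hat f$, we obtain

$$\delta\dot\Omega=g\,s-\beta\frac{\langle A,Z+\eta\rangle}{\|A\|^2},\qquad 
\boxed{\,g=\frac{\langle A,U\rangle}{\|A\|^2}=\frac{1+\rho\xi}{1+2\rho\xi+\xi^2}\,}\tag{7}$$

with

$$\xi=\beta\frac{\|V\|}{\|U\|},\qquad \rho=\frac{\langle U,V\rangle}{\|U\|\,\|V\|}.$$

Eq. (7) is exact in linear least squares, for any network and weights. By the Cauchy-Schwarz inequality, the $Z$ term is at most $\beta\|Z\|/\|A\|$, which is $O(\varepsilon s)+O(e\xi s)$.

Consider first *uniform tracking*, meaning equal information on the three position components at all times. The scalar product is then the time average of $\delta\mathbf x\cdot\delta\mathbf x'$, so that

$$\|U\|^2=\frac{a^2}{2},\qquad \|V\|^2=\frac{a^2T^2\sin^2 i}{24},\qquad \langle U,V\rangle=0 .$$

We have dropped end terms which oscillate with the orbital phase and average out over the arcs. For general tracking, define $\kappa=12\|V\|^2/(T^2\sin^2 i\,\|U\|^2)$, so that $\kappa=1$ in the uniform case. If the tracking is stationary during the arc, $U$ is even in $\tau$ and $V$ is odd, and $\rho$ still vanishes to leading order. Therefore

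$$\boxed{\,g=\frac1{1+x},\qquad x=\frac{\kappa}{12}(\beta T\sin i)^2=\frac{3\kappa}{16}\big(\varepsilon\,nT\sin^2 i\big)^2.}\tag{8}$$

Although $x$ is quadratic in $J_2$, it contains the factor $(nT)^2\sim10^5$–$10^6$. Table 1 gives its effect. For LAGEOS with 7-day arcs, the Lense-Thirring drift shifts the fitted inclination by $(1-g)s/\beta\simeq0.005$ milliarcseconds (mas). The shift is the same in every arc, so it leaves no jumps in the inclination.

**Table 1.** Mean elements (Lucchesi et al. 2019; for LARES 2, Ciufolini et al. 2023), rates and losses for $\kappa=1$. The correction $d$ is derived in Section 4.

| | LAGEOS | LAGEOS II | LARES | LARES 2 |
|---|---|---|---|---|
| $a$ (km) | 12270.00 | 12162.07 | 7820.31 | 12266.14 |
| $e$ | 0.0044 | 0.0138 | 0.0012 | 0.0003 |
| $i$ (deg) | 109.84 | 52.66 | 69.49 | 70.16 |
| $\dot\Omega_{\rm LT}$ (mas yr⁻¹) | 30.67 | 31.50 | 118.48 | 30.70 |
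| $\dot\Omega_{.2}$ ($10^{11}$ mas yr⁻¹) | 4.160 | −7.670 | −20.774 | −4.164 |
| $\dot\Omega_{.4}$ ($10^{11}$ mas yr⁻¹) | 1.541 | −0.560 | −18.488 | −1.544 |
| $\beta$ (day⁻¹) | 0.01657 | 0.01445 | 0.07980 | 0.01658 |
| $1-g$, 7 days (%) | 0.0991 | 0.0538 | 2.230 | 0.0993 |
| $1-g$, 14 days (%) | 0.395 | 0.215 | 8.362 | 0.396 |
| $d$ ($10^{-4}$) | −7.6 ± 0.5 | 0.2 ± 1.0 | −18.0 ± 1.2 | −7.6 ± 0.5 |

Irregular tracking makes $\rho$ fluctuate from arc to arc, but this does not average the loss away. If $\rho$ and $-\rho$ are equally likely at given $\xi$, eq. (7) gives

$$\tfrac12\big[(1-g)_{\rho}+(1-g)_{-\rho}\big]=\frac{\xi^2(1+\xi^2-2\rho^2)}{(1+\xi^2)^2-4\rho^2\xi^2}.$$

This agrees with eq. (8) to relative order $\rho^2$.

The value of $\kappa$ in a real analysis must be read from its normal matrix, but a simple model indicates its size. Suppose the cross-track information depends only on the satellite's latitude $\varphi$ and is uncorrelated with the in-plane information. Since $\sin\varphi=\sin i\sin u$, the weighted averages give

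$$\kappa=\frac{\overline{\cos^2u}}{\overline{\sin^2u}}=\frac{\sin^2 i}{\overline{\sin^2\varphi}}-1 .$$

For $i\simeq70^\circ$ and tracking concentrated at latitudes between $35^\circ$ and $50^\circ$, $\kappa$ lies between 0.5 and 1.7.

## 3. The systematic error due to the first two even zonals in the LAGEOS-LAGEOS II-LARES test

Let $\delta J_\ell$ be the true minus the modelled value of a zonal. The unmodelled rate is $s=\mu(1+d)\dot\Omega_{\rm LT}+\sum_\ell\dot\Omega_{.\ell}\,\delta J_\ell$. Inserting $\delta\dot\Omega=gs$ into eq. (3) gives

$$\hat\mu=\Gamma\mu+\sum_\ell\lambda_\ell\,\delta J_\ell,\qquad 
\Gamma=\frac{\sum_jk_jg_j(1+d_j)\dot\Omega^j_{\rm LT}}{\sum_jk_j\dot\Omega^j_{\rm LT}},\qquad 
\lambda_\ell=\frac{\sum_jk_jg_j\dot\Omega^j_{.\ell}}{\sum_jk_j\dot\Omega^j_{\rm LT}}.\tag{9}$$

For a degree that the weights were meant to remove, the numerator of $\lambda_\ell$ equals $-\sum_jk_j(1-g_j)\dot\Omega^j_{.\ell}$. The weights make this vanish when the gains are equal, but not in general.

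Table 1 yields the customary weights $(1,\,0.3449,\,0.0729)$ and a combined signal of 50.17 mas yr⁻¹. The three products $k_j\dot\Omega^j_{.2}$ are $(4.160,\,-2.645,\,-1.515)\times10^{11}$ mas yr⁻¹. For 7-day arcs and $\kappa=1$,

$$\sum_jk_jg_j\dot\Omega^j_{.2}=(-0.412+0.142+3.378)\times10^9=3.11\times10^9\ {\rm mas\ yr^{-1}}.\tag{10}$$

Each term is nearly proportional to the corresponding $\kappa$. The sum could therefore vanish only if $\kappa$ for LARES were less than about one eighth of that for LAGEOS.

The terms of relative order $\varepsilon$ omitted from $\dot\Omega_{.2}$ do not alter this conclusion. For a circular orbit, Brouwer's (1959) theory gives

$$\dot\Omega=-\tfrac32n\varepsilon\chi\big[1-\tfrac14\varepsilon(4-19\chi^2)\big],\qquad \nu=n\big[1+\tfrac32\varepsilon(3\chi^2-1)\big].$$

His short-period terms are $\Delta i=\frac34\varepsilon\chi\sin i\cos2u$ and $\Delta\Omega=\frac34\varepsilon\chi\sin2u$. They give the best-fitting plane the inclination $i-\frac34\varepsilon\chi\sin i$. A uniform fit holds this plane and $\nu$ fixed. Differentiating $\dot\Omega$ with respect to $J_2$ under these two constraints multiplies $\dot\Omega_{.2}$ by $1+\frac14\varepsilon(3-\chi^2)$. This changes eq. (10) by $-4\times10^7$ mas yr⁻¹, or 1.4%.

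**Table 2.** Terms of eq. (9) for uniform tracking. The published budgets take them all to be zero. A dash marks a degree that the weights are not designed to remove.

| Combination | $T$ (days) | $\Gamma-1$ | Bias for $\delta J_2=10^{-10}$ | Bias for $\delta J_4=10^{-10}$ |
|---|---|---|---|---|
| LAGEOS, LAGEOS II, LARES | 7 | −0.53% | +0.62% | +0.57% |
| | 14 | −1.80% | +2.3% | +2.1% |
| LAGEOS, LAGEOS II | 7 | −0.13% | −0.04% | – |
| | 14 | −0.38% | −0.16% | – |
| LAGEOS, LARES 2 | 7 | −0.17% | <0.001% | – |
| | 14 | −0.47% | <0.001% | – |

The calibrated relative uncertainty of $J_2$ in GGM05S is $2.4\times10^{-7}$ (see Iorio 2025), which corresponds to $\delta J_2=2.6\times10^{-10}$. In the three-satellite test, this gives **1.6% with 7-day arcs and 6.0% with 14-day arcs**. The largest model difference for $\overline C_{40}$ in Iorio (2008) is $2.72\times10^{-11}$, or $\delta J_4=8.2\times10^{-11}$. It gives a further 0.5% and 1.7%.

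These figures are propagated uncertainties, not measured offsets. An analysis with a better time-dependent $J_2$ is affected proportionally less. The scale error $\Gamma-1$, however, persists even with a perfect gravity model.

## 4. The impact of the oblateness on the LAGEOS-LARES 2 test

The loss in eq. (8) depends on $\sin^2 i$, so it is common to the two satellites and lowers their summed signal. In addition, $s$ itself differs from eq. (1) at relative order $\varepsilon$, as we now show.

For a rigidly rotating axisymmetric body, the gravitomagnetic term of the Lagrangian is $-4\mathbf v\cdot\mathbf W/c^2$, where $\mathbf W=G\int\mathbf v'\,dM/|\mathbf x-\mathbf x'|$. Expanding $\mathbf W$ to degree 3 and using $(1-z^2)P_3'=\frac{12}{7}(P_2-P_4)$ gives the known octupole term (Teyssandier 1978; Linet & Teyssandier 2002). The Hamiltonian per unit mass, in polar-nodal variables, is

$$H=\frac{p_r^2}{2}+\frac{L^2}{2r^2}-\frac{GM}{r}+\frac{GMJ_2R^2}{r^3}P_2(\sin\varphi)+w(r)\Big[1-K\frac{R^2}{r^2}P_3'(\sin\varphi)\Big]L_z,\tag{11}$$

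$$w(r)=\frac{2GS}{c^2r^3},\qquad K=\frac{2MR^2}{7C}(Q-J_4),\qquad Q=-\frac1{MR^4}\int r^4P_2(\sin\varphi)\,dM .$$

Here $C$ is the polar moment of inertia and $\chi=L_z/L$. The position is the same function of the canonical variables as in the Newtonian problem. Matching $\chi$ therefore matches the geometric orbital plane.

On a circular orbit, the terms in $\cos2u$ have zero mean. They affect the part of the secular motion that is linear in $S$ only at relative order $\varepsilon^2$. We may thus replace $P_2$ by $(1-3\chi^2)/4$ and $P_3'$ by $3(3-5\chi^2)/4$.

Put $h=L/r^2$. The relations $\partial_rH=0$, $\nu=(\partial_L+\chi\partial_{L_z})H$ and $\dot\Omega=\partial_{L_z}H$ become

$$h^2=\frac{GM}{r^3}\Big[1+\tfrac34\varepsilon(3\chi^2-1)\Big]-3wh\chi,\qquad \nu=h+w\chi,\tag{12}$$

$$\dot\Omega=-\frac{3GMJ_2R^2\chi}{2r^5h}+w\Big[1-\tfrac94K\frac{R^2}{r^2}(1-5\chi^2)\Big].\tag{13}$$

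The terms in $Kw$ omitted from eq. (12) would enter eq. (13) only at second order.

Now switch on $w$ at fixed $\nu$ and $\chi$, and set $y=w\chi/n$. The second of eqs. (12) gives $\delta h/h=-y$. The first gives $2\,\delta h/h=-3\,\delta r/r-3y$, so $\delta r/r=-y/3$. The Newtonian term of eq. (13) therefore changes by the fraction $5y/3+y=8y/3$, that is, by $-4\varepsilon\chi^2w$. Hence

$$s=w(r)\Big[1-4\varepsilon\chi^2-\tfrac94K(R/a)^2(1-5\chi^2)\Big].\tag{14}$$

Eq. (1) is customarily evaluated with the time average $a$ of the osculating semimajor axis, which differs from the mean radius $r$. Averaging $1/a=2/r-v^2/GM$ and using eq. (12) gives $r=a[1-\frac34\varepsilon(3\chi^2-1)]$. We arrive at

$$\boxed{\,s=(1+d)\,\dot\Omega_{\rm LT},\qquad d=\frac{\varepsilon}{4}(11\chi^2-9)-\frac94K\Big(\frac Ra\Big)^2(1-5\chi^2)\,}\tag{15}$$

with relative corrections $O(\varepsilon^2,\varepsilon e^2)$. The first term of $d$ is tied to this convention for $a$. In terms of the observable $\nu$, the same result reads

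$$s=\frac{2S\nu^2}{Mc^2}\Big[1+\frac\varepsilon4(3-25\chi^2)-\frac94K\Big(\frac Ra\Big)^2(1-5\chi^2)\Big]$$

for a circular orbit.

To bound $K$, assume that the density is constant on oblate level surfaces and does not increase outwards. The Earth is then a superposition of homogeneous spheroids of positive mass. To first order in its flattening $F$, a spheroid of mass $M'$ and radius $r'\le R$ contributes $\frac25FM'r'^2$ to $MR^2J_2$ and $\frac25FM'r'^4$ to $MR^4Q$. It follows that $Q\le J_2$.

For a lower bound, keep only the outermost spheroid, with crustal density 2.6 g cm⁻³ and $F=1/298$. With a mean density of 5.51 g cm⁻³, it gives $Q\ge\frac25F\,(2.6/5.51)\simeq6.3\times10^{-4}$. Using $C/MR^2=0.3307$, we find

$$0.54\times10^{-3}\lesssim K\lesssim0.94\times10^{-3}.\tag{16}$$

This range gives the intervals for $d$ in Table 1. For LAGEOS and LARES 2, the two terms of $d$ are $-5.7\times10^{-4}$ and $(-1.9\pm0.5)\times10^{-4}$.

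At the order retained, the bounded part of $\boldsymbol\zeta$ is the constant radial offset $-ay/3$. Under uniform tracking it is orthogonal to $U$ and $V$, and the residual rate is $g(1+d)\dot\Omega_{\rm LT}$. For the pair this gives

$$\Gamma-1\simeq-0.076\%-0.099\%\;\kappa\,\Big(\frac{T}{7\ {\rm days}}\Big)^2,\tag{17}$$

where $\kappa=1$ for uniform tracking and is otherwise the mean over the two satellites. With non-uniform tracking, the radial offset adds a term of relative size $\frac12\varepsilon|\chi|\sin i\simeq5\times10^{-5}$, multiplied by the regression coefficient of $\delta i$ on $\delta r/a$.

Eq. (17) gives −0.17% for 7-day arcs and −0.47% for 14-day arcs. We have not been able to examine the processing details of Ciufolini et al. (2026). If that analysis follows its predecessors in omitting the gravitomagnetic force, accumulating residuals and comparing them with eq. (1), then its estimate should be divided by $\Gamma$. For arcs of a week or more and $\kappa\simeq1$, the correction is comparable to or larger than its quoted uncertainty.

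Eq. (17) can be tested with existing data. Reducing the same ranges with 14-day instead of 7-day arcs should lower $\hat\mu$ by about $0.30\,\kappa$ percent.

## 5. A residual which restores the cancellation

Including the gravitomagnetic force in the model and estimating $\mu-1$ would make the scale error harmless near $\mu=1$. It would leave $\lambda_2$ and $\lambda_4$ unchanged. The following procedure removes all three.

1. Fit each arc as usual, obtaining $\hat f$ and the jump $\Delta_m$.
2. Fit the same arc again with $V$ as an additional column of the design matrix, with free coefficient $q$. Let $\hat f^*$ be the resulting change in the node rate of the dynamical model, not counting $q$.
3. Accumulate the corrected residuals

$$\Delta_m^*=\Delta_m+T\,(\hat f_m-\hat f^*_m).\tag{18}$$

The difference in eq. (18) is simply the difference between the model node rates at two fitted state vectors. The column $V$ is purely kinematic, so the force model is unchanged. Its role resembles that of the familiar once-per-revolution empirical accelerations (Colombo 1989). Here, however, it serves only to protect the inclination, and the signal is still read from the accumulated node.

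To obtain the response, write the second fit as $Y\simeq(f/\beta)U+(f+q)V$. With $U_\perp=U-\langle U,V\rangle V/\|V\|^2$, its solution is

$$\hat f^*=\beta\frac{\langle U_\perp,Y\rangle}{\|U_\perp\|^2}.$$

By eqs. (4) and (18), each arc now contributes $s-\hat f^*$ to the slope. Since $\langle U_\perp,V\rangle=0$,

$$\boxed{\,\delta\dot\Omega^*=s-\beta\frac{\langle U_\perp,Z+\eta\rangle}{\|U_\perp\|^2}.}\tag{19}$$

The gain is exactly one in every arc. This holds for any arc length, network and weights, provided $U$ and $V$ are linearly independent. No knowledge of $\kappa$ or $\rho$ is needed.

The small $Z$ term can be removed as well. For each force parameter $p\in\{\mu,J_2,J_4\}$, let $s_p$ be the derivative of the node rate at fixed $\nu$ and $i$. Add to the second fit the column $Z_p=\partial Y/\partial p-s_pV$, assuming that the enlarged normal matrix is nonsingular. Any linear combination of the three signatures is then fitted exactly with $\hat f^*=0$, so the response to $p$ is exactly $s_p$.

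Choose the weights so that $\sum_jk_js^j_p=0$ for the zonals to be removed, and use

$$\hat\mu^*=\frac{\sum_jk_j\,\delta\dot\Omega^{*j}}{\sum_jk_j(1+d_j)\dot\Omega^j_{\rm LT}}.\tag{20}$$

Within linear theory, this estimator has $\lambda_\ell=0$ for those zonals. It has $\Gamma=1$ up to the error in $d$. By eq. (16), that error is about $5\times10^{-5}$ for LAGEOS-LARES 2 and $3\times10^{-5}$ for the three-satellite test.

The statistical cost of adding $V$ is small. When the weight matrix is the inverse noise covariance, eqs. (7) and (19) give

$$\frac{{\rm Var}\,\hat f^*}{{\rm Var}\,\hat f}=\frac{1+2\rho\xi+\xi^2}{1-\rho^2}.\tag{21}$$

For $\rho=0$ this equals $1+x$. Even for LARES with 14-day arcs, the standard deviation grows by only 4.5%. Merely dividing the old residual by $g$ would multiply the variance by the larger factor $(1+x)^2$. By the Gauss-Markov theorem, $\hat f^*$ has the least variance among all estimators of $f$ that are linear in the arc's data and unbiased for every value of $q$ and of the other fitted parameters.

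## 6. Conclusions

The realistic even-zonal error of the SLR tests is not determined by the uncancelled harmonics alone. The arc-by-arc residuals transmit a node drift with the gain of eq. (7), which depends on the satellite and on the arc length.

For uniform tracking, the LAGEOS-LAGEOS II-LARES combination underestimates the Lense-Thirring effect by 0.5% with 7-day arcs and by 1.8% with 14-day arcs. It also responds to $J_2$ at a level which, for the calibrated GGM05S uncertainty, equals or exceeds the published total budgets. The LAGEOS-LARES 2 combination retains a scale error of −0.17% with 7-day arcs, even with perfect ranges and a perfect gravity model.

The corrected residual of eq. (18), used with the prediction of eq. (15), restores the designed cancellations. It reduces the oblateness-related scale error from $1.7\times10^{-3}$–$1.8\times10^{-2}$ to about $5\times10^{-5}$ or less.

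Eqs. (7) and (19) hold for arbitrary tracking, whereas the tabulated numbers assume uniform tracking. Revising a particular published value requires the normal matrices of that analysis. Analyses which solve for $\mu$ and the zonals within the orbit fit do not suffer this loss. The errors due to higher zonals, tides, non-gravitational forces and ranging biases are not re-evaluated here and must be added to those discussed above.
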